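# Octonionic Vortex Strings and the Classification of Integrable Lund–Regge Models

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine, in every dimension, the uniform static antisymmetric fields in which a relativistic vortex string is integrable. An irreducible field admits a higher symmetry or a higher local conservation law if and only if it is given, up to scale, by the structure constants of a compact simple Lie algebra or by those of the octonions. The Lie algebra models are those of Park and Shin. The octonionic model lives in 7+1 dimensions and violates the Jacobi identity. For this model we find $so(8)$ linear equations with a spectral parameter, a formula for the vortex coordinates, a Bäcklund transformation, explicit multisoliton solutions and infinitely many conservation laws.

---

Lund and Regge described a vortex in a superfluid as a string coupled to a uniform three-form field, and showed that its motion in 3+1 dimensions is integrable [1,2]. Park and Shin extended the model by replacing $\epsilon_{ijk}$ with the structure constants of a Lie algebra [3]. They identified the result with a nonabelian sine-Gordon theory, recovered the vortex coordinates by a formula of Sym's type [4], and found a one-soliton solution. Apart from the constraints, their equation is that of the pseudodual chiral model [5]. Recent work has treated multisoliton and finite-gap vortices in three space dimensions [6]. In related settings, Wulff has studied which fluxes allow integrability in symmetric space string backgrounds [7], and Ding and Zhong have transformed the nonrelativistic octonionic filament into a system of nonlinear Schrödinger type [8].

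The vortex equation, however, makes sense for any constant three-form, and most three-forms do not satisfy the Jacobi identity. The construction of Ref. [3] says nothing about these. In five, six or seven space dimensions, for instance, it gives only decoupled copies of the original model and free strings. To our knowledge, it has not been decided whether integrability requires the Jacobi identity.

This letter shows that it does not, and that there is exactly one irreducible exception. We first construct linear equations for the seven-dimensional vortex defined by the octonions, and derive its Bäcklund transformation, solitons and conservation laws. We then prove that every other irreducible field violating the Jacobi identity has no higher symmetry and no higher conservation law of any order.

Let us fix the model and the terms used. Let $H$ be a constant three-form on Euclidean $\mathbb R^n$. Define a product and skew matrices $H_x$ by $\langle x\times y,w\rangle=H(x,y,w)$ and $H_xy=x\times y$. In the gauge $X^0=\tau$, put $z=(\sigma+\tau)/2$, $\bar z=(\sigma-\tau)/2$, $u=\partial X$ and $v=\bar\partial X$. The vortex equation and its constraints are
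$$
\bar\partial u=\partial v=u\times v,\qquad |u|=|v|=1. \tag{1}
$$
We call $H$ irreducible if it is not a sum of forms on two nonzero, complementary, orthogonal subspaces. For such a sum the equation of motion splits. Each part is again a vortex after a reparametrization of $z$ and $\bar z$, wherever its $u$ and $v$ are nonzero. We therefore take $H$ irreducible and nonzero.

A local function is a smooth function of $z,\bar z,X$ and finitely many $\partial^ju$, $\bar\partial^jv$, defined on some open set of the values allowed by the constraints. A symmetry is an $\mathbb R^n$-valued local function $\varphi$ with
$$
\partial\bar\partial\varphi=\partial\varphi\times v+u\times\bar\partial\varphi,\qquad \langle u,\partial\varphi\rangle=\langle v,\bar\partial\varphi\rangle=0. \tag{2}
$$
A conservation law is a pair of local functions with $\bar\partial\rho=\partial\bar\rho$, taken modulo the trivial pairs $(\partial h,\bar\partial h)$. A symmetry is called higher if it involves second or higher derivatives of $X$. A conservation law is called higher if these derivatives cannot be removed locally by adding a trivial pair. Our result is that *for irreducible $H\neq0$ the following are equivalent:*

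*(a) Eq. (1) has a higher symmetry or a higher conservation law.*

*(b) Eq. (1) has both symmetries and conservation laws of arbitrarily high order.*

*(c) The product $x\times y$ is the bracket of a compact simple Lie algebra, or $n=7$ and it is a constant multiple of the cross product of imaginary octonions.*

Clearly (b) implies (a). We prove first that (c) implies (b), and afterwards that (a) implies (c).

Consider the cross product in $n=7$ or $n=3$ dimensions. A constant factor can be absorbed by rescaling $X,z,\bar z$, so that $H_x^2y=\langle x,y\rangle x-|x|^2y$. Polarizing this identity gives
$$
H_{x\times y}w=-H_xH_yw+2\langle x,w\rangle y-\langle y,w\rangle x-\langle x,y\rangle w .
$$
With the notation $(x\wedge y)w=\langle x,w\rangle y-\langle y,w\rangle x$, the part antisymmetric in $x,y$ is
$$
[H_x,H_y]+2H_{x\times y}=3\,x\wedge y. \tag{3}
$$
This takes the place of the Jacobi identity. To cancel its right side we add one dimension, spanned by a unit vector $e_0$, and put $H_xe_0=0$ and $P_x=e_0\wedge x$. Then $[P_x,P_y]=x\wedge y$ and $[H_x,P_y]=P_{x\times y}$. We introduce the $so(n+1)$ linear equations
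$$
\partial\Phi=-U\Phi,\quad \bar\partial\Phi=-V\Phi,\qquad U=a\,(H_u+\lambda P_u),\quad V=b\Big(H_v-\frac3\lambda P_v\Big), \tag{4}
$$
$$
a=\frac{\lambda^2+3}{3(\lambda^2-1)},\qquad b=\frac{\lambda^2+3}{\lambda^2-9}.
$$
(Terms built from the flux and the rotation generators also occur in the Lax connections of Ref. [7].) By Eq. (3),
$$
[U,V]=-ab\big(2H_{u\times v}-(\lambda-3/\lambda)P_{u\times v}\big).
$$
Also $b-a=2ab$ and $\lambda a+3b/\lambda=ab(\lambda-3/\lambda)$. Hence, for an arbitrary function $X$,
$$
[\partial+U,\ \bar\partial+V]=ab\big(2H_{\mathcal E}-(\lambda-3/\lambda)P_{\mathcal E}\big),\qquad \mathcal E=\partial\bar\partial X-u\times v. \tag{5}
$$
Thus the compatibility condition of Eq. (4) is exactly the equation of motion.

The vortex coordinates can be read off from $\Phi$, which we normalize to $1$ at the origin. Both $a$ and $b$ vanish at $\lambda_0=i\sqrt3$, with derivative $-\lambda_0/6$. Differentiating Eq. (4) in $\lambda$ at this point gives
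$$
X(z,\bar z)-X(0,0)=-2\,\frac{\partial\Phi}{\partial\lambda}\Big|_{\lambda_0}e_0 . \tag{6}
$$

We now derive a Bäcklund transformation. Take $\lambda=is$ with $s>0$ and $s^2\ne3$, where $a$ and $b$ have the values
$$
a_s=\frac{s^2-3}{3(s^2+1)},\qquad b_s=\frac{s^2-3}{s^2+9}.
$$
Eq. (4) then preserves the real Lorentzian space $\mathbb Re_0\oplus i\mathbb R^n$. A nonzero null solution in this space has the form $\psi\,(e_0+im)$ with $\psi\neq0$ and $|m|=1$. Substitution gives the compatible system
$$
\partial m=-a_s\big[s(u-\langle u,m\rangle m)+u\times m\big],\qquad
\bar\partial m=-b_s\big[\tfrac3s(v-\langle v,m\rangle m)+v\times m\big]. \tag{7}
$$
The equality of the mixed derivatives of $\log|\psi|$ gives
$$
\bar\partial\big(sa_s\langle u,m\rangle\big)=\partial\big(\tfrac3s b_s\langle v,m\rangle\big). \tag{8}
$$
Put $I=P_m$, $J=H_m$ and $F_\epsilon(\zeta)=3+\epsilon\lambda+(1-\epsilon\lambda)\zeta$ for $\epsilon=\pm1$. We claim that a new solution of Eqs. (1) and (4) is
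$$
\tilde X=X+\ell\,m,\qquad \ell=\frac{6s}{s^2-3},\qquad \tilde\Phi=D\Phi, \tag{9}
$$
$$
D(\lambda,s)=(\lambda+sI)(\lambda-sI)^{-1}\,F_+\big(-s(J+I)\big)\,F_-\big(-s(J-I)\big).
$$
Constant-distance transformations of curves, and their linearization in the Lorentz group, are familiar from the bicycle correspondence [9].

To verify the claim, note that $I$ is a complex structure on the plane of $e_0,m$, and $J$ is one on its orthogonal complement $W$. Each vanishes on the other space. For $y\in W$ we have $H_y=N_y-m\wedge Jy$, where $N_y$ acts within $W$. The polarized cross product identity gives $N_yJ=-JN_y$. Since $N_yy'=-N_{y'}y$, it follows that $N_{Jy}=-JN_y$.

Set $\zeta=sJ$ on $W$ and write $u=\langle u,m\rangle m+(1-\zeta)y$ with $y\in W$. Eq. (7) becomes $\partial m=\kappa Jy$, where $\kappa=(s^2-3)/3$. Therefore
$$
\tilde u=\partial\tilde X=\langle u,m\rangle m+(1+\zeta)y, \tag{10}
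$$
and in particular $|\tilde u|=1$.

Let $\Gamma=-\kappa(m\wedge Jy+\frac12N_y)$. Then $\Gamma m=-\partial m$ and $[\Gamma,J]=\kappa(JN_y-m\wedge y)=-\partial J$. So $\partial+\Gamma$ commutes with $I$ and $J$, and hence with $D$. With $C_\epsilon(y)=e_0\wedge y-\epsilon\,m\wedge Jy$, we have
$$
U-\Gamma=a\langle u,m\rangle(J+\lambda I)+A_0N_y+C_+(A_+y)+C_-(A_-y).
$$
Using $\kappa=-(\zeta^2+3)/3$, the coefficients factorize:
$$
\begin{aligned}
A_0&=a(1+\zeta)+\frac\kappa2=\frac{F_+(\zeta)F_-(\zeta)}{6(\lambda^2-1)},\\
A_\epsilon&=\frac{a(\lambda+\epsilon)(1-\zeta)-\epsilon\kappa}{2}=\frac{(\epsilon\lambda-\zeta)F_\epsilon(\zeta)}{6(\lambda-\epsilon)} .
\end{aligned} \tag{11}
$$
By Eq. (10), $\tilde U-\Gamma$ is the same expression with $\zeta\to-\zeta$.

Everything is rational in $\lambda$, so we may take $\lambda$ real. Then $D$ is a constant multiple of $\exp[\theta_0I+\theta_+(J+I)+\theta_-(J-I)]$, where on $W$
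$$
e^{\theta_0J}=\frac{\lambda+\zeta}{\lambda-\zeta},\qquad e^{2\theta_\epsilon J}=\frac{F_\epsilon(-\zeta)}{F_\epsilon(\zeta)} .
$$
The relevant commutators are
$$
[I,N_y]=0,\quad [J,N_y]=2JN_y,\quad [I,C_\epsilon(y)]=C_\epsilon(\epsilon Jy),\quad [J,C_\epsilon(y)]=C_\epsilon(Jy).
$$
So conjugation by $D$ multiplies $A_0$ by $e^{2(\theta_++\theta_-)J}$ and $A_\epsilon$ by $e^{(\epsilon\theta_0+2\theta_\epsilon)J}$. By Eq. (11) this is the change $\zeta\to-\zeta$, and hence $D(\partial+U)D^{-1}=\partial+\tilde U$.

The substitution $(u,\lambda,s)\to(-v,-3/\lambda,3/s)$ turns $U$ into $V$, the first equation in (7) into the second, and $\ell$ into $-\ell$. Moreover $D(-3/\lambda,3/s)=9(\lambda s)^{-2}D(\lambda,s)$. Thus also $|\tilde v|=1$ and $D(\bar\partial+V)D^{-1}=\bar\partial+\tilde V$. By Eq. (5), $\tilde X$ is a vortex, which proves the claim.

Multisoliton solutions now follow by algebra alone. Start from the straight vortex $X_0=\sigma e$, $|e|=1$, with $\Phi_0=\exp(-zU-\bar zV)$. Choose distinct positive numbers $s_j\ne\sqrt3$ and arbitrary unit vectors $m_j^0$, and define
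$$
e_0+im_j\propto\Phi_{j-1}(is_j)\,(e_0+im_j^0),\qquad \Phi_j=D_j\,\Phi_{j-1}\,\big(D_j|_{z=\bar z=0}\big)^{-1},
$$
$$
X_N=\sigma e+\sum_{j=1}^N\frac{6s_j}{s_j^2-3}\,m_j . \tag{12}
$$
Each $D_j$ is regular and invertible at the other points $is_k$, so these solutions are smooth for all $\sigma,\tau$. For $N=1$ and $m^0\perp e$,
$$
m=-\tanh\Sigma\;e+\operatorname{sech}\Sigma\,\big(\cos\Theta\;m^0-\sin\Theta\;e\times m^0\big),
$$
with $\Sigma=sa_sz+3b_s\bar z/s$ and $\Theta=a_sz+b_s\bar z$. This is a soliton of Hasimoto type [10]. It lies in the subalgebra $\Lambda$ spanned by $e$, $m^0$ and $e\times m^0$.

For $n=7$, the two-soliton with $m_2^0\perp\Lambda$ lies in no three-dimensional affine space. Indeed, by Eq. (10) the vectors $u,v$ of $X_1$ at the origin arise from $e$ by rotations through $2\arctan s_1$ and $2\arctan(3/s_1)$, so they are independent. At the origin, the components of $\partial X_2$ and $\bar\partial X_2$ normal to $\Lambda$ are nonzero multiples of $u\times m_2^0$ and $v\times m_2^0$. These are independent and orthogonal to $m_2^0$, whereas $\langle\partial^2X_2,m_2^0\rangle=-\ell_2|\partial m_2|^2\ne0$. Together with the asymptotic direction $e$, this gives four independent directions.

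The same transformation generates the conservation laws and symmetries. The first equation in (7) has a unique formal solution $m=u+\sum_{k\ge1}s^{-k}m^{(k)}$, because the linearization $1+uu^T$ of $\langle u,m\rangle m-u$ at $m=u$ is invertible. Both $|m|^2-1$ and, by compatibility, the defect in the second equation satisfy homogeneous linear equations in $\partial$. The coefficients of these equations have invertible leading terms of order $s$, so both quantities vanish. Eqs. (8) and (9) rest on algebraic identities in $u,v,m$, and therefore hold for this series.

With $\delta=m-u$, the recursion reads
$$
\delta=\tfrac12|\delta|^2m+s^{-1}\big(a_s^{-1}\partial m+u\times\delta\big).
$$
Hence each monomial of $m^{(k)}$ contains at most $k$ derivatives. Moreover $m^{(k)}=3^k\partial^ku$, up to monomials with fewer derivatives or with at least two differentiated factors.

By Eq. (8), each coefficient of $|\delta|^2=2-2\langle u,m\rangle$ is a conserved density. The first law is
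$$
\bar\partial\big(\tfrac12|\partial u|^2\big)+\partial\langle u,v\rangle=0 .
$$
Integration by parts brings the coefficient of $s^{-2k}$ to the form $(-1)^{k-1}9^k|\partial^ku|^2$, plus terms of order at most $k$ that are at most linear in $\partial^ku$. A total derivative is affine in its highest derivative, so the order cannot be lowered further.

Next, Eq. (9) defines an automorphism $\mathcal B$ of the power series in $1/s$ with polynomial local coefficients. It commutes with $\partial$ and $\bar\partial$, and it equals the identity at $s=\infty$. Thus $\log\mathcal B$ is a derivation, and every coefficient of $(\log\mathcal B)X$ is a symmetry. Keeping the highest derivative at each power of $1/s$, we have $\mathcal Bu=(s+3\partial)(s-3\partial)^{-1}u$. So for odd $k$ the coefficient of $s^{-k}$ in $(\log\mathcal B)u$ begins with $(2\cdot3^k/k)\,\partial^ku$. This proves (b) for the octonions and for $su(2)$.

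For a Lie algebra of rank at least two we use the well-known chiral currents [11]. Choose a homogeneous invariant polynomial $p(u)$ which is not constant on the unit sphere, and let $G$ be its gradient. Then $\bar\partial p=0$, $G\times u=0$ and $\bar\partial G=G\times v$. The density $(\partial^kp)^2$ is conserved and has order $k$.

Put $\varphi=(\partial^{2k}p)\,G+fu$, where $f$ is a polynomial in $p,\partial p,\dots$. Then $\bar\partial\varphi=\varphi\times v$ and $\varphi\times u=0$. With the Jacobi identity, these give all of Eq. (2) except the condition
$$
\langle u,\partial\varphi\rangle=\partial\langle u,\varphi\rangle-\partial p\,\partial^{2k}p=0 .
$$
The last term is a total derivative, so the condition is met by a choice of $f$. Thus (c) implies (b).

We turn to the converse. The matrices $H_x$ generate a Lie algebra $\mathbf h\subset so(n)$. It acts irreducibly, since an invariant subspace would split $H$. We use the skew-torsion holonomy theorem of Olmos and Reggiani and of Nagy [12]: *if all $H_x$ of a nonzero three-form lie in an irreducible subalgebra other than $so(n)$, then $x\times y$ is the bracket of a compact simple Lie algebra.* For $n\le4$ the only irreducible case is that of Lund and Regge. It therefore remains to show that, when
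$$
\mathbf h=so(n),\qquad n\ge5, \tag{13}
$$
condition (a) forces the octonions. We first show that there are no chiral quantities. As in the symmetry approach to integrability [13], we then extract an obstruction from the highest derivatives. Finally we find when the obstruction vanishes. The first two steps are local, and we shrink domains when necessary.

Let $\Pi$ be the projection onto $u^\perp$. The vectors $w_1=\partial u$ and $w_{k+1}=\Pi\,\partial w_k$ are free variables in $u^\perp$. From now on, order at most $k$ means independence of $w_j$ for $j>k$, with any dependence on $v$ and its derivatives allowed. A tensor is a local function with values in a tensor power of $u^\perp$. On tensors of order at most $k$, let $d_k$ be the derivative with respect to $w_k$ if $k\ge1$. Let $d_0$ be the covariant derivative with respect to $u$ on the sphere. Then $d_{k+1}\Pi\partial=d_k$.

The operator $\bar\nabla=\bar\partial+H_v$ annihilates $u$, so it acts on tensors. Put $r_k=\bar\nabla w_k$. Eq. (1) gives
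$$
r_1=H_u^2v,\qquad r_{k+1}=\Pi\,\partial r_k+\Omega w_k,\qquad \Omega=-\Pi H_{u\times v}\Pi .
$$
Hence $r_k$ is linear in $v$ and has order at most $k-1$. By induction, on $u^\perp$,
$$
d_{k-1}r_k=k\,\Omega-H_uH_v . \tag{14}
$$

Adjoin as an extra variable an oriented orthonormal frame $E_\mu$ of $u^\perp$, with $\bar\nabla E_\mu=0$. Then $g=(u,E)\in SO(n)$ obeys $\bar\partial g=-H_vg$, and $\bar\nabla$ acts as $\bar\partial$ on frame components. Let $M_k$ be the manifold with coordinates $X,g,w_1^\mu,\dots,w_k^\mu$. On functions on $M_k$, $\bar\partial$ is the vector field
$$
Y_v=v\cdot\frac{\partial}{\partial X}-(H_vg)\cdot\frac{\partial}{\partial g}+\sum_{j\le k}r_j^\mu\frac{\partial}{\partial w_j^\mu},
$$
which is linear in $v$. For $k\ge1$ the components of $d_k$ are $\partial/\partial w_k^\mu$. Those of $d_0$ are the left-invariant fields on $SO(n)$ that turn $u$ towards $E_\mu$. In both cases they commute with $Y_v$ on $M_k$. Thus $d_k$ commutes with $\bar\nabla$ on tensors of order at most $k$. Rotations of the frame also commute with $Y_v$.

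We claim that *the fields $Y_e$, $e\in\mathbb R^n$, and their repeated brackets span the tangent space on a dense open subset of $M_k$.*

Let us first draw the consequence. Suppose that $f$ has order at most $k$ and $\bar\partial f=0$. Then $f$ cannot depend on $v$ or its derivatives, since otherwise $\bar\partial f$ would contain the next derivative. The functions $1,v^i$ are linearly independent, so $f_{\bar z}=0$ and $Y_ef=0$ for all $e$. By the claim, $f$ depends only on $z$. In particular, the components of a tensor with $\bar\nabla T=0$ do not depend on the frame, so $T$ is $SO(n-1)$-invariant. Since $n-1\ge4$,
$$
\bar\nabla T=0\ \Longrightarrow\ T=0\ \ (\text{rank }1,3),\qquad T=\gamma(z)\Pi\ \ (\text{rank }2). \tag{15}
$$

We prove the claim by induction on $k$. On the product group $M_0=\mathbb R^n\times SO(n)$ the fields are right invariant, and they generate a subalgebra projecting onto both factors. By Eq. (13) its derived algebra is $so(n)$, so it is the whole algebra.

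For $k\ge1$, the fields are analytic. Thus on a dense open set they span an involutive distribution of constant rank, which projects onto the tangent space of $M_{k-1}$. Its part along $\partial/\partial w_k^\mu$ is a subspace of $\mathbb R^{n-1}$. This subspace is unchanged by translations of $w_k$ and by the flows of our fields, since the two commute. It is therefore locally constant. By symmetry under frame rotations it is $so(n-1)$-invariant, so it is either everything or zero.

Suppose that it is zero. A leaf of the distribution is then locally a graph $w_k^\mu=h^\mu$ over $M_{k-1}$, and $Y_vh^\mu=r_k^\mu$. By Eq. (14), the function $\beta=\sum_\mu(d_{k-1})_\mu h^\mu$ satisfies
$$
Y_v\beta=-\operatorname{Tr}H_uH_v\qquad\text{for all }v. \tag{16}
$$
By the induction hypothesis, each generator of frame rotations sends $\beta$ to a constant. Commutators therefore annihilate $\beta$, and they span $so(n-1)$. So $\beta$ does not depend on the frame. If it had order $j\ge1$, then $\bar\nabla d_j\beta=0$, contrary to Eq. (15), which is already known in this order. Hence $\beta=\beta(X,u)$. Its $X$-gradient is annihilated by all $Y_e$ and so is a constant vector $c$.

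Setting $v=u$ in Eq. (16) now gives $\langle c,u\rangle=-\operatorname{Tr}H_u^2$ on an open part of the sphere, and so on all of it. The left side is odd and the right side is even, so $H=0$. This contradiction proves the claim.

Next we show that (a) implies the existence of a tensor $B$ with
$$
\bar\nabla B=-\Omega . \tag{17}
$$
Eq. (1) is invariant under $X(z,\bar z)\to-X(\bar z,z)$, so derivatives of $v$ can be treated in the same way as those of $u$.

Let $\varphi$ be a symmetry of order $k-1\ge1$. Eq. (2) says that $\bar\nabla\partial\varphi=H_u\bar\partial\varphi$, where the right side has order at most $k-1$. Applying $d_k$ and Eq. (15), we get $\partial\varphi=\gamma(z)w_k+p$, with $\gamma\ne0$ and $p$ of order at most $k-1$. Eq. (2) also gives $d_{k-1}\bar\partial\varphi=d_k\partial\bar\partial\varphi=-\gamma H_v$. We now apply $d_{k-1}$ to $\gamma r_k+\bar\nabla p=H_u\bar\partial\varphi$. By Eq. (14) the terms $H_uH_v$ cancel, leaving
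$$
k\gamma\,\Omega+\bar\nabla d_{k-1}p=0 .
$$
This is Eq. (17).

Let instead $\bar\partial\rho=\partial\bar\rho$, with $\rho$ of order $k\ge1$. Then $\bar\rho$ has order at most $k-1$, and $\bar\nabla d_k\rho=d_{k-1}\bar\rho$. Applying $d_k$ and Eq. (15), we get $d_k\rho=\gamma(z)w_k+p$ with $p$ of order at most $k-1$. Now apply $d_{k-1}$ to $\gamma r_k+\bar\nabla p=d_{k-1}\bar\rho$ and take the skew part, which removes $\bar\rho$. Using Eq. (14) and $\bar\nabla H_u=-\Omega-\Pi[H_u,H_v]\Pi$, we find
$$
\gamma\,(k+\tfrac12)\,\Omega+\bar\nabla\big(\tfrac12\gamma H_u+\operatorname{skew}d_{k-1}p\big)=0 .
$$
If $\gamma\ne0$ somewhere, this is again Eq. (17). Otherwise $\operatorname{skew}d_{k-1}p=0$ by Eq. (15). Then locally $p=d_{k-1}h$, and $\rho-\partial h$ has lower order.

So if Eq. (17) has no solution, we can lower $\rho$ to order zero, after which $\bar\rho$ is independent of $u$ and its derivatives. The same procedure, with functions $h$ independent of these variables, then removes the derivatives of $v$ from $\bar\rho$ and hence from $\rho$. The conservation law is therefore not higher. This establishes Eq. (17) in both cases.

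It remains to solve Eq. (17). We may replace $B$ by its skew part. As before, $B$ is independent of $v$, of its derivatives and of $\bar z$. If it had order $j\ge1$, then $d_jB$ would be a nonzero tensor of rank three annihilated by $\bar\nabla$, contrary to Eq. (15). The skew tensors $\partial B/\partial X^i$ also vanish by Eq. (15). At fixed $z$, therefore, $\omega(x,y)=\langle Bx,y\rangle$ is a two-form on an open part of $S^{n-1}$. In terms of the Killing fields $\xi_v(u)=u\times v$, Eq. (17) becomes
$$
\mathcal L_{\xi_v}\omega=\iota_{\xi_v}H , \tag{18}
$$
where $H$ is restricted to the sphere.

The right side lies in the space $\mathcal W$ of restrictions of two-forms with linear coefficients, which is finite-dimensional and rotation invariant. The $\xi_v$ generate $so(n)$, so $\mathcal W+\mathbb R\omega$ is an $so(n)$-module. By complete reducibility, $\omega$ differs from an element of $\mathcal W$ by an invariant two-form. For $n\ge5$ there are no nonzero invariant two-forms or three-forms, even locally. Thus $\omega\in\mathcal W$, and Eq. (18) holds on the whole sphere by analyticity. The exterior derivative of Eq. (18) shows that $d\omega-H$ is invariant. Hence
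$$
d\omega=H,\qquad d\,\iota_{\xi_v}\omega=0 . \tag{19}
$$

We may thus write $\iota_{\xi_v}\omega=d\langle\chi,v\rangle$ for a map $\chi:S^{n-1}\to\mathbb R^n$. Its differential is $S=H_uB$, which takes values in $u^\perp$. Putting $f=\langle\chi,u\rangle$, we get $\chi=fu+\operatorname{grad}f$ and $S=\operatorname{Hess}f+f\,\Pi$. The trace $\Delta f+(n-1)f=\operatorname{Tr}H_uB$ is a quadratic form in $u$. Expansion in spherical harmonics gives $f=\langle Qu,u\rangle$ plus a linear function, with $Q$ symmetric. Therefore
$$
S=2\,\Pi Q\Pi-\langle Qu,u\rangle\Pi .
$$

Since $S$ is symmetric, $H_u$ commutes with $B$, hence with $S$ and with $\Pi Q\Pi$. This gives $H(u,Qx,x)=0$ for $u\perp x$. The same holds trivially for $u$ parallel to $x$, so $Qx\times x=0$ for all $x$. By polarization, eigenvectors of $Q$ with different eigenvalues have zero product. As $H$ is irreducible, $Q$ is a scalar $q$, and
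$$
H_uB=q\,\Pi . \tag{20}
$$
The two-form $\eta=\iota_uH$ has a totally skew covariant derivative, so it is coclosed, and $d\eta=3H$. By Eq. (19), $\omega-\eta/3$ is closed, hence exact, and so it is $L^2$-orthogonal to $\eta$. This means that $\int\operatorname{Tr}H_uB=\frac13\int\operatorname{Tr}H_u^2$, so $q<0$. In particular, $H_u$ is invertible on $u^\perp$ for every $u$, and $n-1$ is even.

Substituting $B=qH_u^{-1}$ into $d\omega=H$ gives, for tangent vectors $x,y,y'$,
$$
q\sum_{\rm cyclic}H\big(x,\,H_u^{-1}y,\,H_u^{-1}y'\big)=H(x,y,y') .
$$
Let $x$ and $y$ be complex eigenvectors of $H_u$, with $H_uy=i\theta y$, and let $y'=\bar y$. Two of the three terms cancel, leaving $(q/\theta^2-1)H(x,y,\bar y)=0$. Since $q<0$, we get $H(x,y,\bar y)=0$ for every $x\perp u$. Evaluating the trace in an eigenbasis gives $\operatorname{Tr}H_u^{2j-1}H_x=0$. So every $\operatorname{Tr}H_u^{2j}$ is constant on the sphere, and $H_u^2$ has constant eigenvalues.

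The eigenspaces of $H_u^2$ in $u^\perp$ thus form subbundles of the tangent bundle of an even-dimensional sphere. A proper nonzero subbundle would be orientable with vanishing Euler class, which would make the Euler characteristic of the sphere zero. Hence there is only one eigenvalue, and
$$
|x\times y|^2=\text{const}\cdot\big(|x|^2|y|^2-\langle x,y\rangle^2\big).
$$
After rescaling, this is the definition of a vector cross product. A nonzero vector cross product exists only for $n=3$ and $n=7$, and for $n=7$ it is the octonionic one up to an orthogonal transformation [14]. Therefore (a) implies (c), and the proof is complete.

To summarize, we have classified the vortex strings in irreducible uniform static fields that are integrable in the sense of having higher symmetries or local conservation laws. They exist exactly when $n=7$ or $n$ is the dimension $3,8,10,14,\dots$ of a compact simple Lie algebra. A field as simple as $dX^1\wedge(dX^2\wedge dX^3+dX^4\wedge dX^5)$ has neither kind of higher invariant. The one model beyond those of Ref. [3] is the octonionic string, with the linear equations (4), the coordinate formula (6) and the solitons (12). The polar parts of $U$ at $\lambda=1,-1,\infty$ are multiples of left multiplication by $u$ on the octonions, right multiplication by $u$, and their sum. Triality permutes these three operators up to sign. This fits the known relation between triality and Malcev algebras [15], a class that contains every algebra on our list.
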